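\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{When two marginals of the directed landscape have the same law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all maps of endpoints that preserve the joint law of the normalized values of the directed landscape. Within a single time interval, they are generated by the affine symmetries and the known shifts and flips. For a connected family of overlapping time intervals that are not all equal, only the affine symmetries remain.
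\end{abstract}

\section{Introduction}

The directed landscape $\cL$ was constructed in \cite{DOV} as the scaling limit of Brownian last passage percolation. It is expected to describe the whole Kardar--Parisi--Zhang class on large scales, and it is known to be the limit of the classical solvable last passage models \cite{DV}. Its law is invariant under translations, reflections, shears and the $1:2:3$ scaling.

The directed landscape also has symmetries that come from no map of the plane. Borodin, Gorin and Wheeler \cite{BGW} discovered that one pair of endpoints can be shifted without changing the joint law, as long as its paths must cross the paths of all the other pairs. Dauvergne \cite{Dau} and Galashin \cite{Gal} extended this to shifts and flips of whole families. These hidden symmetries continue to be generalized \cite{Lou} and applied \cite{DS}, but little is known about where they stop. In the concluding remarks of \cite{Dau}, Dauvergne asked for all maps of endpoints that preserve the joint law of last passage values. He posed the question on the lattice, and it has the same meaning for the scaling limit. As far as we know, it was open for the directed landscape even for two pairs of endpoints.

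In this paper we answer the question for the directed landscape. We begin with some notation. We call $u=(x_u,s_u;y_u,t_u)$ with $s_u<t_u$ a \emph{segment}, and we write $\R^4_\uparrow$ for the set of segments. Set
\[
I_u=[s_u,t_u],\qquad d(u)=-\frac{(y_u-x_u)^2}{t_u-s_u},\qquad \chi(u)=\frac{\cL(u)-d(u)}{(t_u-s_u)^{1/3}}.
\]
Every $\chi(u)$ has the GUE Tracy--Widom law. For $E\subset\R^4_\uparrow$, a map $f:E\to\R^4_\uparrow$ is a \emph{symmetry} if $(\chi(f(u)))_{u\in E}$ and $(\chi(u))_{u\in E}$ have the same finite-dimensional distributions.

Let $G$ be the group of affine maps
\[
(x,r)\mapsto(\pm|\rho|^{2/3}x+b_1r+b_2,\ \rho r+b_3),\qquad \rho\ne0 .
\]
It acts on segments, with the two endpoints exchanged when $\rho<0$. Each element of $G$ is a symmetry, by \cite[Lemma 10.2]{DOV} and \cite[Proposition 1.23]{DV}.

Two segments \emph{overlap} if $I_u\cap I_v$ has positive length. The connected components of $E$ for this relation are its \emph{clusters}. The values of $\cL$ on different clusters are independent.

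Suppose now that all segments of $E$ have the same interval $[s,t]$. Two of them \emph{cross} if $(x_u-x_v)(y_u-y_v)\le0$. The connected components of $E$ for the relation of \emph{not} crossing are its \emph{blocks}. A \emph{shuffle} of $E$ is a map that sends crossing pairs to crossing pairs and acts on each block by a translation $(x,r)\mapsto(x+b,r)$ or by a half-turn $(x,r)\mapsto(b-x,s+t-r)$.

Our main result makes no assumption on the set $E$ or on the regularity of $f$.

\begin{thm}[Classification of symmetries]\label{thm:main}
A map $f:E\to\R^4_\uparrow$ is a symmetry if and only if segments in different clusters have non-overlapping images and the following holds on each cluster.
\begin{enumerate}
\item[(a)] If the cluster contains two different time intervals, then $f$ agrees on it with an element of $G$.
\item[(b)] If the cluster has a single time interval, then $f$ agrees on it with a shuffle followed by an element of $G$.
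\end{enumerate}
\end{thm}

\begin{rmk}
The ``if'' part is due to \cite{BGW,Dau,Gal}, and our contribution is the converse. The closest earlier result is Galashin's theorem \cite{Gal} for the inhomogeneous colored six-vertex model, in which a transformation preserves the joint law exactly when it preserves each one-point law. Here the one-point laws carry no information. We do not treat the lattice form of Dauvergne's question. An answer to it would not imply Theorem~\ref{thm:main}, since a limit can have more symmetries than its approximations.
\end{rmk}

\begin{rmk}
By (a), adding one overlapping segment with a different time interval destroys every non-affine shuffle. Also, for each $n\ge3$ there is a map on $n$ segments that is not a symmetry, although all its proper restrictions are. Lemma~\ref{lm:path} gives such maps.
\end{rmk}

Two special cases are worth stating. The first is established in the proof of case (b). The second is an instance of (a), and it excludes any analogue of conformal invariance for the values of $\cL$.

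\begin{cor}
\emph{(1)} Let $\widehat S(x,y)=\chi(x,0;y,1)$ be the stationary Airy sheet. The vectors $(\widehat S(x_i,y_i))_i$ and $(\widehat S(x'_i,y'_i))_i$ have the same law if and only if, for all $i,k$, the numbers
\[
|x_i-x_k|+|y_i-y_k|\qquad\text{and}\qquad|(x_i-x_k)-(y_i-y_k)|
\]
are the same for the two families.

\emph{(2)} Let $E$ consist of all segments with endpoints in a given subset of the plane that contains points at three different times. Then every symmetry defined on $E$ is the restriction of an element of $G$.
\end{cor}

Our proof recovers the endpoints from $\E\exp\sum_i\theta_i\cL(u_i)$ at large arguments. The leading exponential order, which is the order of the large deviation principle in \cite{DDV}, depends only on the time intervals. The positions enter at lower orders, and we detect some of their signs through polynomially small corrections. For this purpose we compare the Laplace transform with an explicit Gaussian model. Gaussian behavior near an unusually long geodesic is known from \cite{Liu,LW}, which isolate the leading term of an exact formula, and from \cite{GH,GHZ}, which use Gibbs resampling, coalescence and shift invariance. We combine these techniques to obtain the very small error that we need.

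Section~\ref{sec:laplace} states the asymptotics of the Laplace transform as two propositions. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from them. The propositions are proved in Sections~\ref{sec:gauss} and~\ref{sec:kink}.

\section{The Laplace transform}\label{sec:laplace}

Throughout, $\theta$ is large and $c,C$ are positive constants independent of $\theta$.

A \emph{Gaussian pair} with parameters $(\Theta,\tau)$ is the pair of processes
\begin{equation}\label{eq:pair}
\alpha(x)=\tilde\alpha(x)+\xi x-\Theta|x|,\qquad\beta(x)=\tilde\beta(x)+\xi x-\Theta|x|,\qquad|x|\le\Theta\tau/4.
\end{equation}
Here $\tilde\alpha,\tilde\beta,\xi$ are independent, centered and Gaussian. The variable $\xi$ has variance $2/(\Theta\tau)$. The processes $\tilde\alpha$ and $\tilde\beta$ are recentered Brownian bridges with covariance $|x|+|x'|-|x-x'|-4xx'/(\Theta\tau)$.

Fix segments $u_1,\dots,u_n$, not necessarily distinct. We declare each to be either an \emph{anchor}, with $\theta_i=a_i\theta$ for a fixed weight $a_i>0$, or a \emph{probe}, with $a_i=0$ and $\theta_i=\lambda_i$ for a fixed $\lambda_i\in\R$. We require that the anchors form one cluster and that their intervals cover those of the probes.

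Let $r_0<\dots<r_m$ be the times of all endpoints, and put
\[
\tau_j=r_j-r_{j-1},\qquad J_j=\{i:[r_{j-1},r_j]\subset I_{u_i}\},
\]
\[
\Theta_j=\sum_{i\in J_j}\theta_i,\qquad A_j=\sum_{i\in J_j}a_i,\qquad\kappa_j=\sum_{i\in J_j\cap J_{j+1}}\theta_i.
\]
Then $\Theta_1,\dots,\Theta_m$ and $\kappa_1,\dots,\kappa_{m-1}$ are at least $c\theta$. Given $\zeta\in\R^{m-1}$, route each $u_i$ through the points $(\zeta_j,r_j)$ with $r_j$ in the interior of $I_{u_i}$. For $i\in J_j$, let $x_{ij}$ and $y_{ij}$ be the positions of this route at times $r_{j-1}$ and $r_j$. With independent Gaussian pairs $(\alpha_j,\beta_j)$ of parameters $(\Theta_j,\tau_j)$, define
\[
U(\zeta)=\sum_j\sum_{i\in J_j}\theta_i\bigl(\alpha_j(x_{ij})+\beta_j(y_{ij})\bigr).
\]
From \eqref{eq:pair} we get $\E e^{U(\zeta)}=e^{-H(\zeta)}$, where
\begin{equation}\label{eq:H}
H(\zeta)=\sum_j\Bigl[\sum_{i<k\in J_j}\theta_i\theta_k\bigl(|x_{ij}-x_{kj}|+|y_{ij}-y_{kj}|\bigr)+\frac{1}{\Theta_j\tau_j}\Bigl(\sum_{i\in J_j}\theta_i(y_{ij}-x_{ij})\Bigr)^2\Bigr].
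\end{equation}
Let $U^*$ be the maximum of $U$ on the box $[-\theta^{0.9},\theta^{0.9}]^{m-1}$, and let
\[
N_\tau(\Theta)=(4\pi\Theta^3\tau)^{-1/2}e^{\Theta^3\tau/12}.
\]

\begin{prop}\label{prop:gauss}
As $\theta\to\infty$,
\[
\E\exp\sum_i\theta_i\cL(u_i)=\bigl(1+O(e^{-c\theta^{2.2}})\bigr)\,\E e^{U^*}\prod_jN_{\tau_j}(\Theta_j).
\]
\end{prop}

We now extract invariants from this formula. On the box, $U(\zeta)$ has variance at most $C\theta^{2.9}$, and $\E U^*\le C\theta^2$. Gaussian concentration gives
\begin{equation}\label{eq:second}
\E e^{2U^*}\le e^{C\theta^{2.9}}.
\end{equation}
For every nonempty closed subset $Z$ of the box,
\begin{equation}\label{eq:net}
e^{-\min_ZH}\le\E e^{\max_ZU}\le\theta^Ce^{-\min_ZH}+e^{-\theta^4}.
\end{equation}
For the upper bound, replace $Z$ by a $\theta^{-10}$-net. This changes the maximum by more than $1$ with probability at most $e^{-\theta^5}$, and that event is controlled by \eqref{eq:second} and Cauchy--Schwarz.

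On bounded sets, write $H+\sum_i\theta_id(u_i)=\theta^2H_2+\theta H_1+O(1)$. We denote the position, time and weight of an endpoint $e$ by $z_e,r_e,a_e$. Up to a constant, $H_2$ is a sum over $j$ of positive multiples of $\sum_{e:r_e=r_j}a_e|z_e-\zeta_j|$. Let
\[
W=\min H_2,\qquad V=\min\{H_1(\zeta):H_2(\zeta)=W\}.
\]
The minimizers of $H$ stay bounded, because $H\ge\theta^2W+c\theta|\zeta|^2-C\theta$. Moreover, $H_2$ grows at least linearly away from its minimizers. Therefore
\begin{equation}\label{eq:expansion}
\log\E\exp\sum_i\theta_i\bigl(\cL(u_i)-d(u_i)\bigr)=\frac1{12}\int\Bigl(\sum_i\theta_i\mathbf 1_{I_{u_i}}\Bigr)^3-\theta^2W-\theta V+O(\log\theta).
\end{equation}
The length of an intersection of three intervals is the least of the lengths of their pairwise intersections. Hence \emph{a symmetry that preserves all the lengths $|I_u\cap I_v|$, including $|I_u|$, preserves $W$ and $V$.}

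Usually $V$ has a simple form. Suppose that endpoints of anchors share a time only at $r_0$ or $r_m$, and that no probe has an endpoint at such a shared time. Let $\pi$ be the polygonal path whose vertices are the endpoints of the anchors, where endpoints at a shared time are replaced by their $a$-weighted mean. Put $A(r)=\sum_ia_i\mathbf 1_{I_{u_i}}(r)$. Then \eqref{eq:H} gives
\begin{equation}\label{eq:V}
V(\lambda)=\sum_ia_id(u_i)+\min_\gamma\Bigl[\int A(r)\dot\gamma(r)^2\dd r+\sum_e\lambda_eA_e|\gamma(r_e)-z_e|\Bigr].
\end{equation}
Here $\gamma$ runs over paths through the vertices of $\pi$, and $e$ runs over endpoints of probes. Each $e$ is assigned to the edge of $\pi$ that contains the adjacent part of its probe's interval, and $A_e$ is the value of $A$ on that edge.

The edges contribute separately to $V(\lambda)-V(0)$. Consider an edge with time interval $[0,h]$ and weight $A$. For its endpoints $e$, set
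\[
\hat z_e=z_e-\pi(r_e),\qquad K_{ee'}=K(r_e,r_{e'}),\qquad K(r,r')=\min(r,r')-rr'/h.
\]
Write $|z|=\max_{|\nu|\le1}\nu z$ and minimize over $\gamma$. For $\mu_e\ge0$, the contribution of the edge is
\begin{align}
A\max_{|\nu_e|\le\mu_e}(2\nu\cdot\hat z-\nu\cdot K\nu)&\qquad\text{if }\lambda=2\mu,\label{eq:plus}\\
-A\max_{|\nu_e|=\mu_e}(2\nu\cdot\hat z+\nu\cdot K\nu)&\qquad\text{if }\lambda=-2\mu.\label{eq:minus}
\end{align}

\begin{lm}\label{lm:probe}
Suppose there is one probe, and its interval $[s,t]$ is a proper subset of an edge $[0,h]$ of known weight. Let $\bar t=(s+t)/2$. Given $t-s$, the function $V$ determines $\bar t-\bar t^2/h$. Given $s,t,h$, it determines
\begin{enumerate}
\item[(i)] $|\hat z_1|$ and $|\hat z_2|$, if $s=0$ or $t=h$;
\item[(ii)] $(\hat z_1,\hat z_2)$ up to a common sign, if $0<s<t<h$ and $\bar t\ne h/2$;
\item[(iii)] $|\hat z_1+\hat z_2|$ and $|\hat z_1-\hat z_2|$, if $\bar t=h/2$.
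\end{enumerate}
\end{lm}

\begin{proof}
Let $\mathbf 1=(1,1)$. As $\mu\to\infty$, the leading term of \eqref{eq:minus} gives $\mathbf 1\cdot K\mathbf 1=4(\bar t-\bar t^2/h)-(t-s)$. If $s=0$, then \eqref{eq:plus} equals $A(2\mu|\hat z_1|+\hat z_2^2/K(t,t))$ for large $\mu$. This and its time reversal prove (i).

In the other cases $K$ is positive definite with positive entries. For large $\mu$ the maximum in \eqref{eq:minus} is at $\pm\mu\mathbf 1$, which gives $|\hat z_1+\hat z_2|$. Write
\[
\nu^*=K^{-1}\hat z=\varphi\mathbf 1+\psi(k_2,-k_1),\qquad(k_1,k_2)=K\mathbf 1 .
\]
The two summands are $K$-orthogonal, so we know $|\varphi|$. The function \eqref{eq:plus} reaches its maximum $A\nu^*\cdot K\nu^*$ exactly when
\[
\mu\ge\max(|\varphi+\psi k_2|,|\varphi-\psi k_1|).
\]
The maximum gives $|\psi|$. If $\bar t=h/2$, then $k_1=k_2$ and $\hat z_1-\hat z_2$ is a known multiple of $\psi$. Otherwise $k_1\neq k_2$, and the threshold also gives the sign of $\varphi\psi$.
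\end{proof}

The invariants $W$ and $V$ miss certain signs, so we need one more. Suppose that all segments are anchors and that $H_2$ has a unique minimizer $\zeta$. With this $\zeta$, define
\[
n_j=\sum_{e:\,r_e=r_j,\ z_e=\zeta_j}a_e,\qquad\sigma_j=\sum_{e:\,r_e=r_j}a_e\sgn(z_e-\zeta_j),\qquad P_j=\frac{\sum_{i\in J_j}a_i(y_{ij}-x_{ij})}{A_j\tau_j},
\]
where $\sgn0=0$. Uniqueness means that $|\sigma_j|<n_j$ for $1\le j<m$. The \emph{kink vector} $\eta$ has entries
\[
\eta_j=\theta\sigma_j+2(P_{j+1}-P_j),\qquad1\le j<m,
\]
which we regard as affine functions of $\theta$.

\begin{prop}\label{prop:kink}
Consider two such families with the same intervals, the same weights and the same $n_j$. Suppose that their kink vectors are $\eta^{\mathrm L}+\eta^{\mathrm R}$ and $\eta^{\mathrm L}-\eta^{\mathrm R}$, where $\eta^{\mathrm L}$ and $\eta^{\mathrm R}$ are nonzero and
\[
\max\{j:\eta^{\mathrm L}_j\ne0\}\le\min\{j:\eta^{\mathrm R}_j\ne0\}.
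\]
Then $\chi$ has different joint laws on the two families.
\end{prop}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We write $u'=f(u)$. Let $\ell_u$ be the affine function of time with $\ell_u(s_u)=x_u$ and $\ell_u(t_u)=y_u$. Let $p_u$ be its slope, let $(\bar x_u,\bar t_u)$ be the midpoint of $u$, and put $D_{uv}=\ell_v-\ell_u$. To \emph{reflect} a segment means to apply $x\mapsto-x$. We freely compose $f$ on either side with elements of $G$.

The theorem follows from five lemmas.

\begin{lm}\label{lm:shuffle}
Every shuffle is a symmetry.
\end{lm}

\begin{lm}\label{lm:time}
Let $f$ be a symmetry. Then $u',v'$ overlap if and only if $u,v$ do. If $E$ is a finite cluster, then after composing $f$ with an element of $G$ we have $I_{u'}=I_u$ for all $u$.
\end{lm}

\begin{lm}\label{lm:pair}
Let $f$ be a symmetry that preserves the intervals, and let $u,v$ overlap.
\begin{enumerate}
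\item[(i)] If $\bar t_u\ne\bar t_v$, then $D_{u'v'}=\pm D_{uv}$.
\item[(ii)] If $\bar t_u=\bar t_v$ and $I_u\ne I_v$, then $f$ preserves $|p_u-p_v|$ and $|\bar x_u-\bar x_v|$.
\item[(iii)] If $I_u=I_v$, then $f$ preserves $|p_u-p_v|$ and $\max(|\bar x_u-\bar x_v|,\,|p_u-p_v||I_u|/2)$.
\end{enumerate}
\end{lm}

\begin{lm}\label{lm:path}
Let $v,u_1,\dots,u_k,w$, with $k\ge1$, be segments that overlap exactly when they are consecutive in this list. Suppose that $\ell_{u_i}=0$ for all $i$, while $\ell_v\ne0$ and $\ell_w\ne0$. Then reflecting $w$ and fixing the other segments is not a symmetry.
\end{lm}

\begin{lm}\label{lm:concentric}
Let $E$ be a finite cluster with at least two intervals, and let $f$ be a symmetry that preserves the intervals. Let $u,v\in E$ satisfy $\bar t_u=\bar t_v$. If $\bar t$ is constant on $E$, then $f$ preserves $|\bar x_u-\bar x_v|$. Otherwise $D_{u'v'}=\pm D_{uv}$.
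\end{lm}

We first deduce the theorem. The ``if'' part follows from Lemma~\ref{lm:shuffle} and the independence of clusters. For the converse, Lemma~\ref{lm:time} allows us to assume that $E$ is one cluster.

\medskip\noindent\emph{One interval.} By Lemma~\ref{lm:time} we may assume that all segments and all images have interval $[-1,1]$. By Lemma~\ref{lm:pair}(iii), $f$ preserves $|p_u-p_v|$ and
\[
\varrho(u,v)=\max(|\bar x_u-\bar x_v|,|p_u-p_v|)=\tfrac12(|x_u-x_v|+|y_u-y_v|).
\]
A distance-preserving map between subsets of $\R$ extends to an isometry. So after a shear and a reflection, $p_{u'}=p_u$ for all $u$. Two segments cross exactly when $\varrho(u,v)=|p_u-p_v|$. Thus $f$ preserves crossing, and it preserves $\bar x_u-\bar x_v$ up to sign for non-crossing pairs.

Suppose that $v$ crosses neither $u$ nor $w$. Then $\varrho(u,w)=\varrho(u,v)+\varrho(v,w)$ if and only if $\bar x_v$ lies between $\bar x_u$ and $\bar x_w$. Hence the pairs $(u,v)$ and $(v,w)$ have the same sign, and the sign is constant on each block. On a block we get $\bar x_{u'}=\pm\bar x_u+b$ and $p_{u'}=p_u$, which is a translation or a half-turn. So $f$ is a shuffle.

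\medskip\noindent\emph{At least two intervals.} Only four elements of $G$ send a given segment to another given segment. It is therefore enough to treat finite clusters. By Lemma~\ref{lm:time} we assume that $f$ preserves the intervals.

If $\bar t$ is constant on $E$, take it to be $0$. Lemmas~\ref{lm:pair} and~\ref{lm:concentric} give $p_{u'}=\pm p_u+b_1$ and $\bar x_{u'}=\pm\bar x_u+b_2$, with signs and constants independent of $u$. All four choices of signs are realized in $G$.

Otherwise these lemmas give $D_{u'v'}=\epsilon_{uv}D_{uv}$ with $\epsilon_{uv}=\pm1$ for every overlapping pair. We claim that $\epsilon_{uv}$ is the same for all pairs with $D_{uv}\ne0$. Let $Z$ be a connected component for the relation ``$u,v$ overlap and $D_{uv}=0$''. Since $E$ is a cluster, it suffices to compare two pairs that leave the same $Z$.

Shear so that $\ell=0$ on $Z$ and on $f(Z)$. Let $v,w\notin Z$ each overlap a member of $Z$. Then $\ell_v,\ell_w\ne0$, and each of $v,w$ is fixed or reflected. Suppose that exactly one is reflected. If $v,w$ overlap, we get $\ell_w+\ell_v=\pm(\ell_w-\ell_v)$, which is false. If they do not, a shortest chain of overlaps from $v$ to $w$ through $Z$ contradicts Lemma~\ref{lm:path}. This proves the claim. With $\epsilon$ the common sign, $\ell_{u'}-\epsilon\ell_u$ does not depend on $u$. So $f$ agrees with an element of $G$, and the theorem follows.

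The next five subsections prove the lemmas.

\subsection{Proof of Lemma~\ref{lm:shuffle}}

This is the argument of \cite{Dau}, in the form that we need. Identify $(x,0;y,1)$ with $(x,y)$. Write $u\succeq v$ if $x_u\le x_v$ and $y_u\ge y_v$, so that crossing means being comparable. For $z=(a,b)$, let $R_z(x,y)=(a+b-y,a+b-x)$ be the half-turn that fixes $z$.

Let $E_1\succeq z\succeq E_2$ be finite sets. We claim that applying $R_z$ to $E_1$ alone is a symmetry. In exponential last passage percolation, represent $(x,y)$ by the box with corners $(X,-X)$ and $(n+Y,n-Y)$, where $X=\lfloor(2n)^{2/3}x\rfloor$ and $Y=\lfloor(2n)^{2/3}y\rfloor$. Paths for $E_1$ traverse the box of $z$ from left to right, and paths for $E_2$ traverse it from bottom to top. Outside this box they use disjoint weights.

The left-to-right and bottom-to-top passage values across a box are conditionally independent given the multi-path values between its corners \cite[Section 1]{Dau}. The half-turn of the box preserves these multi-path values and the law of the weights. This proves the claim on the lattice. It passes to $\cL$ by the locally uniform convergence proved in \cite{DV}.

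Next let $g$ be a translation or half-turn with $E_1\succeq E_2$ and $gE_1\succeq E_2$. Let $z$ be the greatest lower bound of $E_1$, and let $z^*$ be that of $\{z,gz\}$. Then $z^*\succeq E_2$ and $R_{z^*}z=gz$. Hence $g$ is $R_{z^*}$ or $R_{z^*}R_z$, and applying $g$ to $E_1$ alone is a symmetry.

Finally, the blocks are totally ordered by $\succeq$, since $u\succeq v\succeq w$ is impossible when $u,w$ do not cross. A shuffle preserves slopes and crossing, so it preserves this order. On a finite subset it acts by maps $g_1,\dots,g_k$ on sets $E_1\succeq\dots\succeq E_k$. Apply $g_k$ to all of them, then $g_{k-1}g_k^{-1}$ to the first $k-1$, and so on. Each step is a symmetry by the previous paragraph.\qed

\subsection{Proof of Lemma~\ref{lm:time}}

For $b_1,b_2>0$, equation \eqref{eq:expansion} gives
\[
\theta^{-3}\log\E e^{\theta b_1\chi(u)+\theta b_2\chi(v)}\to\frac1{12}\int\bigl(b_1|I_u|^{-1/3}\mathbf 1_{I_u}+b_2|I_v|^{-1/3}\mathbf 1_{I_v}\bigr)^3 .
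\]
For non-overlapping $u,v$ we use independence here. So $f$ preserves $|I_u\cap I_v||I_u|^{-2/3}|I_v|^{-1/3}$ for every ordered pair. This proves the first claim, and it shows that $|I_u|/|I_v|$ is preserved for overlapping pairs. On a cluster we may thus rescale so that all the lengths $|I_u\cap I_v|$ are preserved. Then $W$ and $V$ are preserved as well.

If $u,v$ overlap, then $|\bar t_u-\bar t_v|$ is preserved. This follows from Lemma~\ref{lm:probe} when one interval properly contains the other, and from the lengths otherwise.

Now let $v,w$ overlap $u$ but not each other. We show that $|\bar t_v-\bar t_w|$ is preserved. If neither $I_v$ nor $I_w$ is contained in $I_u$, then $\bar t_u$ lies between $\bar t_v$ and $\bar t_w$. The same holds for the images, and we are done.

Otherwise we may assume that $I_v\subset I_u=I_{u'}=[0,1]$, that $I_{w'}=I_w$, and that $v$ is earlier than $w$. Put $b=\bar t_v$. We must exclude $\bar t_{v'}=1-b$ when $b\ne1/2$ and $\bar t_w\ne1/2$. Apply Lemma~\ref{lm:probe} with anchors $u,w$ and probe $v$, which lies in the edge $[0,s_w]$. If $v'$ lies in the same edge, then
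\[
b-b^2/s_w=(1-b)-(1-b)^2/s_w,
\]
which forces $s_w=1$. If $v'$ lies in $[t_w,1]$, then $b-b^2/s_w=b-b^2/(1-t_w)$, which forces $\bar t_w=1/2$. Both conclusions are false.

Thus for each $u$ there is an isometry of $\R$ that sends $\bar t_v$ to $\bar t_{v'}$ for all $v$ overlapping $u$. Choose a chain of distinct maximal intervals that covers all the intervals and in which consecutive members overlap. Consecutive members have distinct midpoints, so their isometries coincide. Hence one isometry works for all of $E$.\qed

\subsection{Proof of Lemma~\ref{lm:pair}}

If $I_u=I_v$, take two anchors of weight $1$. By \eqref{eq:H},
\[
W=|x_u-x_v|+|y_u-y_v|,\qquad V=-\tfrac12|I_u|(p_u-p_v)^2.
\]
This gives (iii). If $I_v$ lies in the interior of $I_u$, apply Lemma~\ref{lm:probe} with anchor $u$ and probe $v$. This gives (ii) and part of (i). Up to $G$ and the exchange of $u$ and $v$, two cases remain. In both we take $u=u'=(0,0;0,1)$.

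Suppose that $I_v=[0,t]$ with $t<1$. By Lemma~\ref{lm:probe}(i), $|x_v|$ and $|y_v|$ are preserved. With two anchors of weight $1$, the only kink is
\[
\eta_1=\frac{x_v}t-\frac{2y_v}{t(1-t)}.
\]
If both terms are nonzero, Proposition~\ref{prop:kink} shows that they can change sign only together.

Suppose that $I_v=[s,t]$ with $0<s<1<t$. Put $b_1=\frac1s+\frac1{1-s}$ and $b_2=\frac1{1-s}+\frac1{t-1}$. With two anchors, \eqref{eq:V} and the definition of $\eta$ give
\[
V=a_ub_1\ell_v(s)^2+a_vb_2\ell_v(1)^2,\qquad\eta=\bigl(-2b_1\ell_v(s),\ 2b_2\ell_v(1)\bigr).
\]
So $|\ell_v(s)|$ and $|\ell_v(1)|$ are preserved. If both are nonzero, Proposition~\ref{prop:kink} again shows that the signs change together.\qed

\subsection{Proof of Lemma~\ref{lm:path}}

We may assume $t_v\le s_w$. Make all segments anchors with distinct weights, the $u_i$ being heavier than $v$ and $w$. No three segments overlap pairwise, so each $r_j$ with $0<j<m$ is the time of at most two endpoints. The minimizer of $H_2$ is unique, and $\zeta_j$ is the position of the heavier endpoint.

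First suppose that $k=1$ and $y_vx_w\ne0$. If $t_v=s_w$, the only term of $W$ affected by the reflection is $a_{u_1}\min(a_v,a_w)|y_v-x_w|$. If $t_v<s_w$, the only affected term of $V$ is $a_{u_1}(y_v-x_w)^2/(s_w-t_v)$. In both cases the term changes.

In the remaining cases, some endpoint has position $0$ and time $r_{j_0}\in[t_v,s_w]$. For $k\ge2$ we take the start of $u_2$. For $k=1$ we take the end of $v$ or the start of $w$, and we make that segment the heavier of the two. Then $\zeta_{j_0}=0$. Consequently $P_j$ does not depend on $\ell_w$ for $j\le j_0$, and it does not depend on $\ell_v$ for $j>j_0$.

Let $\eta^{\mathrm L}$ be the kink vector obtained by setting $\ell_w=0$, and let $\eta^{\mathrm R}$ be the one obtained by setting $\ell_v=0$. They are supported on $j\le j_0$ and $j\ge j_0$ respectively, and $\eta=\eta^{\mathrm L}+\eta^{\mathrm R}$. Reflecting $w$ gives $\eta^{\mathrm L}-\eta^{\mathrm R}$ and keeps every $n_j$.

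It remains to check that $\eta^{\mathrm L}\neq0$, the case of $\eta^{\mathrm R}$ being symmetric. Set $\ell_w=0$ and suppose that all kinks vanish. Then all $\sigma_j=0$, so every endpoint at an interior time $r_j$ has position $\zeta_j$. Also all $P_j=0$, because $P_{j_0+1}=0$. Going backwards from $\zeta_{j_0}=0$, we find that all $\zeta_j$ vanish. Now $P_1=0$ says that the endpoints at time $r_0$ have weighted mean $0$, and only that of $v$ can be nonzero. Hence $\ell_v=0$, a contradiction. Proposition~\ref{prop:kink} finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lm:concentric}}

Suppose first that $\bar t$ is constant. By Lemma~\ref{lm:pair}(ii), only the case $I_u=I_v$ needs a proof. Choose $w$ with a different interval, and shear so that $\ell_w=\ell_{w'}=0$. Then $|\bar x_u|$ and $|\bar x_v|$ are preserved, so it suffices to recover $|\bar x_u+\bar x_v|$. If $I_w\subset I_u$, use Lemma~\ref{lm:probe}(iii) with probe $w$ and anchors $u,v$ of equal weight. If $I_w\supset I_u$, take anchor $w$ and probes $u,v$ with the same large $\mu$. The maximum in \eqref{eq:minus} is then attained when all $\nu_e$ are equal, and its linear term is $4\mu|\bar x_u+\bar x_v|$.

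From now on $\bar t$ is not constant. We take $I_u=[0,1]$ and $I_v=[s,t]$, with $s=1-t\ge0$. The letter $w$ always denotes a segment of $E$ with $\bar t_w\ne1/2$.

\medskip\noindent\textbf{Step 1: some $w$ overlaps $u$ but not $v$.}
We may assume that $t\le s_w<1$, that $\ell_u=0$, and that $f$ fixes $u$ and $w$. By Lemma~\ref{lm:pair}(ii), the claim can fail only if $(x_{v'},y_{v'})=\epsilon(y_v,x_v)$ with $\epsilon=\pm1$ and $|x_v|\ne|y_v|$.

Take anchors $u,w$ and probe $v$. On the edge $[0,s_w]$ we have $\pi(r)=br$ for some $b$. By Lemma~\ref{lm:probe}(i) and (ii), $f$ preserves $|x_v-bs|$ and $|y_v-bt|$. Both endpoints move, so
\[
x_v+\epsilon y_v=2bs,\qquad y_v+\epsilon x_v=2bt.
\]
This gives $b(s-\epsilon t)=0$. Hence $b=0$ and $|x_v|=|y_v|$, a contradiction.

\medskip\noindent\textbf{Step 2: a configuration to be excluded.}
In the next two steps, a failure of the claim leads to the following situation:
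\begin{equation}\label{eq:star}
f\text{ fixes }u\text{ and reflects }v,\qquad\ell_u\ne0,\qquad\ell_v\ne0.
\end{equation}
By Lemma~\ref{lm:pair}, $p_up_v=0$. So one of $\ell_u,\ell_v$ is a nonzero constant, and we call that segment \emph{flat}. The second invariant in Lemma~\ref{lm:pair}(ii) or (iii) then shows that the endpoints of the other segment have strictly opposite signs. If $I_u\ne I_v$, they are opposite numbers. In particular, $x_u,y_u,x_v,y_v$ are all nonzero.

We claim that \eqref{eq:star} is impossible if there are anchors on the line $x=0$, fixed by $f$, such that $I_u$ lies in an edge with a different midpoint. Use $u,v$ as probes, and shift time so that the edge is $[0,h]$. For small $\mu$, the maximum in \eqref{eq:plus} is at $\nu_e=\mu_e\sgn z_e$. Let $I$ be the interval of the segment that is not flat. The coefficient of $\mu_u\mu_v$ in $\nu\cdot K\nu$ is then
\[
\pm2|I|(1-2\bar t_u/h),
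\]
whichever of $u,v$ is flat. This coefficient is nonzero, and it changes sign when $v$ is reflected. The claim follows.

\medskip\noindent\textbf{Step 3: some $w$ overlaps both $u$ and $v$.}
By Lemma~\ref{lm:pair}(i), we may assume that $\ell_w=0$, that $f$ fixes $w$ and $u$, and that $v$ is fixed or reflected. It suffices to exclude \eqref{eq:star}. If $I_w\supset I_u$, Step 2 does so. Otherwise one of the following cases holds after a possible time reversal.

\smallskip\noindent(a) \emph{$I_v=I_u$ and $0<s_w<t_w<1$.}
Take probe $w$ and anchors $u,v$ of equal weight. Lemma~\ref{lm:probe}(ii) gives $\ell_u-\ell_v=\pm(\ell_u+\ell_v)$, which is false.

\smallskip\noindent(b) \emph{$I_v=I_u$ and $0<s_w<1\le t_w$.}
Take three anchors with $a_u=2$, $a_v=1$ and $a_w=a$. The minimizer of $H_2$ is $0$ at time $s_w$, and it is $y_u$ at time $1$ if $t_w>1$. By \eqref{eq:H}, the part of $V$ that is odd in $\ell_v$ equals
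\[
\frac{4x_ux_v}{3s_w}+\frac{2b\,y_uy_v}{(3+a)(1-s_w)},\qquad b=\begin{cases}2,&t_w=1,\\2+a,&t_w>1.\end{cases}
\]
This must vanish for all $a>0$, but it is not constant in $a$.

\smallskip\noindent(c) \emph{$0<s<s_w<t$.}
Take anchors $u,w$ and probe $v$. The two endpoints of $v$ belong to different edges. By \eqref{eq:plus}, for all but finitely many $\mu>0$,
\[
\frac{\mathrm d^2}{\mathrm d\mu^2}V(2\mu)=-2\sum_eA_eK_{ee}\mathbf 1\{\mu K_{ee}<|\hat z_e|\}.
\]
For the start of $v$, the coefficient $A_eK_{ee}$ is $a_u(s-s^2/s_w)>0$. For the end, it is $a_u(s-s^2/(1-t_w))$ if $t_w\le t$, and it is a fixed positive multiple of $a_u+a_w$ if $t_w>t$. Since $s_w\ne1-t_w$, we can choose the weights so that the two coefficients differ. Then $V$ determines $|\hat z_e|$ for the start, which is $|x_v-x_u(1-s/s_w)|$. This number changes when $v$ is reflected.

\smallskip\noindent(d) \emph{$0<s_w\le s$ and $t_w\ge1$.}
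Take anchors $u,w$ and probe $v$. On the edge $[s_w,1]$, the path $\pi$ goes from $0$ to a nonzero multiple of $y_u$, so $\pi(t)\neq0$. By Lemma~\ref{lm:probe}(i) and (ii), $V$ determines $|y_v-\pi(t)|$. This number changes when $v$ is reflected.

\smallskip\noindent(e) \emph{$0<s_w\le s$ and $t\le t_w<1$.}
Take anchor $u$ of weight $1$ and probes $v,w$. Let $\gamma$ be the unique minimizer in \eqref{eq:V} for $\lambda_v=0$ and $\lambda_w=2\mu>0$. It vanishes on $I_w$ exactly when
\[
\mu\ge\max\bigl(|x_u|/s_w,\ |y_u|/(1-t_w)\bigr).
\]
These two numbers differ, since $|x_u|=|y_u|$. For $\mu$ slightly below the larger one, $\gamma$ is small and affine on $I_w$, and it vanishes at exactly one end of $I_w$. Hence $|\gamma(s)|\ne|\gamma(t)|$. The derivative of $V$ in $\lambda_v$ at $0$ is
\[
|\gamma(s)-x_v|+|\gamma(t)-y_v|=|x_v|+|y_v|-\gamma(s)\sgn x_v-\gamma(t)\sgn y_v,
\]
which changes when $v$ is reflected.

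\medskip\noindent\textbf{Step 4: no $w$ overlaps $u$.}
Let $o\in E$ have the longest interval with midpoint $1/2$. Since $E$ is a cluster, some $w$ overlaps $o$. We may assume that $\ell_o=0$ and that $f$ fixes $o$ and $w$. By Step 1 for the pairs $(o,u)$ and $(o,v)$, each of $u,v$ is fixed or reflected. If the claim fails, then $\ell_u,\ell_v\ne0$ and exactly one of $u,v$ is reflected. When $\ell_w\ne0$, this contradicts Lemma~\ref{lm:path}. When $\ell_w=0$, we may assume \eqref{eq:star}, and Step 2 with anchors $o,w$ gives a contradiction.\qed

\section{Proof of Proposition~\ref{prop:gauss}}\label{sec:gauss}

Fix $\tau>0$. Let $S(x,y)=\cL(x,0;y,\tau)$ and $\widehat S(x,y)=S(x,y)+(x-y)^2/\tau$. We use the following known facts.

By \cite{DOV}, $\cL$ is obtained from independent copies of such sheets by metric composition, and $\widehat S$ is stationary in $(x,y)$. The increment $S(x,y)+S(x',y')-S(x,y')-S(x',y)$ over a rectangle $[x,x']\times[y,y']$ is nonnegative.

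For $\tau=1$, $\widehat S(0,\cdot)$ has the law of the top line of the stationary Airy line ensemble $\cA_1>\cA_2>\cdots$. This ensemble is determinantal with the extended Airy kernel \cite{PS}. The lines $\cA_k(x)-x^2$ have the Brownian Gibbs property with variance $2$ \cite{CH}, and the increments of the top two on $[0,1]$ have a bounded density with respect to Brownian motion \cite{Wiener}. Let $\omega$ be the oscillation of $\cA_2$ on an interval of length $\varepsilon\le1$, or of $\widehat S$ on a square of side $\varepsilon$. The bounded density and chaining give
\begin{equation}\label{eq:osc}
\mathbb P(\omega>b)\le Ce^{-cb^2/\varepsilon},\qquad b\ge1.
\end{equation}

Let $\mathbb P^\Theta$ be the probability measure with density proportional to $e^{\Theta S(0,0)}$. We need two lemmas.

\begin{lm}\label{lm:sheet}
As $\Theta\to\infty$, $\E e^{\Theta S(0,0)}=N_\tau(\Theta)(1+O(e^{-c\Theta^3}))$. Under $\mathbb P^\Theta$, the sheet can be coupled with a Gaussian pair of parameters $(\Theta,\tau)$ so that, with probability at least $1-e^{-c\Theta^3}$,
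\[
\sup_{|x|,|y|\le\Theta^{0.95}}|S(x,y)-S(0,0)-\alpha(x)-\beta(y)|\le e^{-c\Theta^3}.
\]
\end{lm}

\begin{lm}\label{lm:local}
Fix $\delta>0$ and let $Y=\sup_{z\in\R^2}(\widehat S(z)-\delta|z|^2)$. Let $\cG$ be the event that $\widehat S\ge Y-\theta^{1.7}$ on $[-\theta^{0.6},\theta^{0.6}]^2$. If $\Theta$ is of order $\theta$, then
\[
\E e^{\Theta Y}\le N_\tau(\Theta)e^{C\theta},\qquad\E[e^{\Theta Y};\cG^c]\le N_\tau(\Theta)e^{-c\theta^{2.2}}.
\]
\end{lm}

We first deduce the proposition. Let $S_j$ be the sheet of $\cL$ on $[r_{j-1},r_j]$, and define $Y_j,\cG_j$ from it. Put $\cG_*=\bigcap_j\cG_j$ and $\mathcal N=\prod_jN_{\tau_j}(\Theta_j)$. By metric composition, $\cL(u_i)$ is the maximum over $\zeta$ of $\sum_{j:i\in J_j}S_j(x_{ij},y_{ij})$. Let $\cL^\circ(u_i)$ be the maximum over the box $[-\theta^{0.9},\theta^{0.9}]^{m-1}$, and set
\[
F=\sum_i\theta_i\cL(u_i),\qquad F^\circ=\sum_i\theta_i\cL^\circ(u_i),\qquad\bar U=F^\circ-\sum_j\Theta_jS_j(0,0).
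\]

For $\delta$ small, the parabolic terms give
\begin{equation}\label{eq:route}
\sum_{j:i\in J_j}S_j(x_{ij},y_{ij})\le\sum_{j:i\in J_j}Y_j+C-\delta\max_{j:i\in J_j}y_{ij}^2.
\end{equation}
On $\cG_*$, the route with $\zeta=0$ has weight at least $\sum_{j:i\in J_j}Y_j-C\theta^{1.7}$. A route that leaves the box loses $\delta\theta^{1.8}$ in \eqref{eq:route}, so it is not optimal. Hence $F=F^\circ$ and $|\bar U|\le C\theta^{2.7}$ on $\cG_*$.

To treat the complement, put $T=\exp(\theta\sum_jA_jY_j)$. Let $F_0$ be the contribution of the probes to $F$. By \eqref{eq:route}, $e^F\le e^{C\theta}Te^{F_0}$. The Tracy--Widom tails give $\E e^{2(\theta+1)F_0}\le e^{C\theta^3}$. Changing $\Theta$ by $O(1)$ changes $N_\tau(\Theta)$ by a factor $e^{O(\theta^2)}$. So Lemma~\ref{lm:local} and H\"older's inequality with exponents $1+1/\theta$ and $\theta+1$ give
\[
\E[Te^{2F_0}]\le\mathcal Ne^{C\theta^2},\qquad\E[T;\cG_*^c]\le\mathcal Ne^{-c\theta^{2.2}}.
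\]
By Cauchy--Schwarz, $\E[e^F;\cG_*^c]\le\mathcal Ne^{-c\theta^{2.2}}$. The same holds for $F^\circ$, since $\cL^\circ(u_i)$ lies between the weight of the route $\zeta=0$ and $\cL(u_i)$. Therefore
\[
\E e^F=\E\exp\Bigl(\sum_j\Theta_jS_j(0,0)+\min(\bar U,\theta^{2.95})\Bigr)+O\bigl(\mathcal Ne^{-c\theta^{2.2}}\bigr).
\]

Now replace each $S_j(x,y)-S_j(0,0)$ by $\alpha_j(x)+\beta_j(y)$. All routes through time $r_j$ then maximize the same function $\beta_j+\alpha_{j+1}$. Since $\kappa_j>0$, this replacement turns $\bar U$ into $U^*$. By Lemma~\ref{lm:sheet}, the last expectation is
\[
\mathcal N\bigl(\E e^{\min(U^*,\theta^{2.95})}+O(e^{-c\theta^3})\bigr).
\]
By \eqref{eq:second}, removing the truncation adds at most $e^{-c\theta^{2.95}}$ inside the bracket. Finally, $\E e^{U^*}\ge e^{-H(0)}\ge e^{-C\theta^2}$, so the relative error is as claimed. This proves Proposition~\ref{prop:gauss}.

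\subsection{Proof of Lemma~\ref{lm:sheet}}

By scaling, it suffices to take $\tau=1$ and the slightly larger window $M=\Theta^{0.96}$. Write $N=N_1(\Theta)$, and call a quantity \emph{negligible} if it is $O(Ne^{-c\Theta^3})$.

\medskip\noindent\textbf{Step 1: the Airy process.}
Let $T=4M$ and $\Gamma(r)=|r|-r^2/\Theta$. Let $B$ be the Gaussian process on $[0,T]$ with mean $-\Theta\Gamma(r)$ and covariance $\Gamma(r)+\Gamma(r')-\Gamma(r-r')$. We claim that
\begin{equation}\label{eq:airy}
\E\bigl[e^{\Theta\cA_1(0)}\phi(\cA_1-\cA_1(0))\bigr]-N\,\E\phi(B)\quad\text{is negligible,}
\end{equation}
uniformly over measurable $\phi:C[0,T]\to[-1,1]$.

Put $k_r(x,y)=\int_0^\infty e^{-\lambda r}\Ai(x+\lambda)\Ai(y+\lambda)\dd\lambda$. For $r>0$, Okounkov's identity \cite{Ok} states that
\[
q_r(x,y):=\int_\R e^{\lambda r}\Ai(x+\lambda)\Ai(y+\lambda)\dd\lambda=\frac1{\sqrt{4\pi r}}\exp\Bigl(\frac{r^3}{12}-\frac{r(x+y)}2-\frac{(x-y)^2}{4r}\Bigr).
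\]
In particular,
\begin{equation}\label{eq:mass}
\E e^{\Theta\cA_1(0)}\le\int e^{\Theta x}k_0(x,x)\dd x=N.
\end{equation}
The two-point function of the ensemble at times $0$ and $T$ is
\[
\rho(x,y)=k_T(x,y)q_T(x,y)+k_0(x,x)k_0(y,y)-k_T(x,y)k_{-T}(x,y).
\]
Let $\nu(x,y)=e^{\Theta x}k_T(x,y)q_T(x,y)$. Since $q_T(x,x+b)=e^{-Tx}q_T(0,b)$, the identity gives
\begin{equation}\label{eq:loop}
\int\nu(x,x+b)\dd x=\Theta^{-1}q_T(0,b)\,q_{\Theta-T}(0,b).
\end{equation}
The right side is exactly $N$ times the density of $B(T)$.

Let $Q=[0.21\Theta^2,0.3\Theta^2]^2$. Put $a=(x+y)/2$ and $b=y-x$. The bound $|\Ai(x)|\le Ce^{-\frac23x_+^{3/2}}$ and convexity give
\[
|\nu(x,y)|\le C\exp\Bigl(\frac{T^3}{12}+(\Theta-T)a-\frac43a_+^{3/2}-\frac{\Theta b}2-\frac{b^2}{4T}\Bigr).
\]
Outside $Q$, either $|a-\Theta^2/4|$ or $|b|$ is at least $\Theta^2/50$. Since $T=o(\Theta)$, the integral of $|\nu|$ over $Q^c$ is negligible.

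Let $\varepsilon=\exp(-\frac83(\Theta^2/5)^{3/2})\le e^{-0.238\Theta^3}$. Since $0.3-0.238<1/12$, the quantity $\Theta^Ce^{0.3\Theta^3}\varepsilon$ is negligible. On $Q$, the last two terms of $\rho$ are $O(\varepsilon)$.

The number of points above $\Theta^2/5$ at a fixed time has second factorial moment $O(\varepsilon)$. This has two consequences. First, the integral over $Q$ of the excess of $\rho$ over the density of $(\cA_1(0),\cA_1(T))$ is $O(\varepsilon)$. Second, by \eqref{eq:osc} on a grid of mesh $\Theta^{-4}$, we have $\max_{[0,T]}\cA_2\le\Theta^2/5+1$ except with probability $\Theta^C\varepsilon$.

Restrict the measure $e^{\Theta\cA_1(0)}\mathbb P$ to the event that this last bound holds and that $(\cA_1(0),\cA_1(T))\in Q$. The endpoints then have density $\nu$, up to a negligible error in $L^1$. Given the endpoints and $\cA_2$, the path $\cA_1(r)-r^2$ is a Brownian bridge conditioned on an event of probability at least $1-e^{-c\Theta^4/T}$. The process $B(r)-r^2$ is also a Brownian bridge given its endpoints. With \eqref{eq:loop}, this proves \eqref{eq:airy} for the restricted measure. By \eqref{eq:mass}, the remaining mass is negligible. This proves \eqref{eq:airy} and the first assertion of the lemma.

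\medskip\noindent\textbf{Step 2: two sides of the square.}
Consider the points $(M-r,-M)$ for $0\le r\le2M$ and $(-M,r-3M)$ for $2M\le r\le4M$. Any two of them cross. By Lemma~\ref{lm:shuffle}, whose proof does not use Section~\ref{sec:laplace}, $\widehat S$ along these points has the law of $\cA_1$ on $[0,T]$. We identify the two processes and set
\[
\alpha^S(x)=S(x,-M)-S(0,-M),\qquad\beta^S(y)=S(-M,y)-S(-M,0),
\]
\[
\widetilde S=S(0,-M)+S(-M,0)-S(-M,-M)=\cA_1(M)+\cA_1(3M)-\cA_1(2M)-2M^2.
\]
Then $\alpha^S$, $\beta^S$ and $R=e^{\Theta(\widetilde S-\cA_1(0))}$ are functions of $\cA_1-\cA_1(0)$.

Evaluate these functions on $B$. We get
\[
\E R=\exp\bigl(\Theta^2(2\Gamma(M)-\Gamma(2M))-2\Theta M^2\bigr)=1.
\]
Weighting by $R$ keeps the covariance of $B$. It changes the mean to a constant minus $\Theta(\Gamma(r-M)+\Gamma(r-3M)-\Gamma(r-2M))$. After this weighting, $\alpha^S$ and $\beta^S$ have mean $-\Theta|x|$, covariance $|x|+|x'|-|x-x'|-2xx'/\Theta$, and cross-covariance $2xy/\Theta$. So they form a Gaussian pair.

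The variable $\log R$ is Gaussian with mean and variance $O(\Theta^{2.96})$. Truncating $R$ at $e^{\Theta^{2.99}}$ therefore loses at most $e^{-c\Theta^3}$ of its expectation. By \eqref{eq:airy}, for every measurable set $\Omega$,
\[
\E[e^{\Theta\widetilde S};(\alpha^S,\beta^S)\in\Omega]\ge N\bigl(\mathbb P((\alpha,\beta)\in\Omega)-e^{-c\Theta^3}\bigr).
\]
On the other hand, $\widetilde S\le S(0,0)$ and $\E e^{\Theta S(0,0)}\le N$. Thus, under $\mathbb P^\Theta$, the law of $(\alpha^S,\beta^S)$ is within $e^{-c\Theta^3}$ of that of $(\alpha,\beta)$ in total variation. Moreover,
\begin{equation}\label{eq:gap}
\E^\Theta\bigl[1-e^{-\Theta(S(0,0)-\widetilde S)}\bigr]\le e^{-c\Theta^3}.
\end{equation}

\medskip\noindent\textbf{Step 3: the whole square.}
The error $|S(x,y)-S(0,0)-\alpha^S(x)-\beta^S(y)|$ is at most the increment of $S$ over $[-M,M]^2$. We bound the increments over the four quadrants. For $[-M,0]^2$ the increment is $S(0,0)-\widetilde S$, and we use \eqref{eq:gap}. The quadrant $[0,M]^2$ follows by reflection.

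For $[-M,0]\times[0,M]$ the increment is
\[
S(-M,0)+S(0,M)-S(-M,M)-S(0,0).
\]
Each of these points crosses $(0,0)$. By Lemma~\ref{lm:shuffle} and \eqref{eq:airy}, the $\mathbb P^\Theta$-mean of the increment is $-\Theta M-\Theta M+2\Theta M+O(e^{-c\Theta^3})$. Passing from \eqref{eq:airy} to means is justified because, by Cauchy--Schwarz, each value exceeds $b$ in absolute value with $\mathbb P^\Theta$-probability at most $e^{C\Theta^3-b}$. The last quadrant follows by reflection. Markov's inequality completes the proof.\qed

\subsection{Proof of Lemma~\ref{lm:local}}

Tile the plane by squares of side $\theta^{-10}$. For the square with center $z$, let $Y_z$ be the supremum defining $Y$ restricted to that square, and let $\omega_z$ be the oscillation of $\widehat S$ on it. Then $Y_z\le\widehat S(z)+\omega_z+1-\delta|z|^2/2$. By \eqref{eq:osc} and Cauchy--Schwarz, $\E[e^{\Theta(\widehat S(z)+\omega_z)};\omega_z>1]\le1$. Hence
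\[
\E e^{\Theta Y_z}\le N_\tau(\Theta)e^{C\theta-\Theta\delta|z|^2/2}.
\]
Summing over $z$ proves the first bound and shows that $Y=Y_z$ for some $z$. The squares with $|z|>\theta^{0.6}$ or $\omega_z>1$ contribute at most $N_\tau(\Theta)e^{-c\theta^{2.2}}$.

Suppose that $Y=Y_z$ with $|z|\le\theta^{0.6}$ and $\omega_z\le1$. Then $Y\le\widehat S(z)+1$. If $\cG$ fails, $\widehat S$ drops by at least $\theta^{1.7}-1$ within distance $3\theta^{0.6}$ of $z$. At this distance a Gaussian pair has mean $O(\theta^{1.6})$ and variance $O(\theta^{0.6})$. By stationarity and Lemma~\ref{lm:sheet}, the drop has probability at most $e^{-c\theta^{2.8}}$ under the tilt $e^{\Theta\widehat S(z)}$. There are polynomially many such squares, so the second bound follows.\qed

\section{Proof of Proposition~\ref{prop:kink}}\label{sec:kink}

We first rewrite $\E e^{U^*}$ for one family. Let $\zeta$ be the minimizer of $H_2$. Fix $\varepsilon>0$ smaller than every nonzero $|z_e-\zeta_j|$ with $r_e=r_j$, in both families. Outside the cube of radius $\varepsilon$ around $\zeta$ we have $H\ge H(\zeta)+c\theta^2$. By \eqref{eq:net}, restricting the maximum to this cube changes $\E e^{U^*}$ by a factor $1+O(e^{-c\theta^2})$.

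Weight the Gaussian pairs by $e^{U(\zeta)+H(\zeta)}$. This changes only their means. Up to constants, the new means of $\beta_j(x)$ and $\alpha_{j+1}(x)$ are
\[
-\sum_{i\in J_j}\theta_i|x-y_{ij}|-2P_jx\qquad\text{and}\qquad-\sum_{i\in J_{j+1}}\theta_i|x-x_{i,j+1}|+2P_{j+1}x.
\]
So for $|x|\le\varepsilon$, the increment of $\beta_j+\alpha_{j+1}$ from $\zeta_j$ to $\zeta_j+x$ has mean $-(2\kappa_j+\theta n_j)|x|+\eta_jx$. The processes $\tilde\alpha_j,\tilde\beta_j$ have stationary increments. Conditioning on $\xi_1,\dots,\xi_m$, we obtain
\[
\E e^{U^*}=\bigl(1+O(e^{-c\theta^2})\bigr)e^{-H(\zeta)}\Psi(\eta),\qquad\Psi(\eta)=\E\prod_{j=1}^{m-1}\Phi_j(\xi_j+\xi_{j+1}+\eta_j),
\]
where
\[
\Phi_j(h)=\E\exp\Bigl(\kappa_j\max_{|x|\le\varepsilon}\bigl[\tilde\beta_j(x)+\tilde\alpha_{j+1}(x)-(2\kappa_j+\theta n_j)|x|+hx\bigr]\Bigr).
\]
The two families have the same functions $\Phi_j$.

Suppose that the two laws agree. By \eqref{eq:net}, $1\le\Psi\le\theta^C$ for both families. Since there are no probes, $H(\zeta)+\sum_i\theta_id(u_i)$ equals $\theta^2W+\theta V$ exactly, and this is the same for both. Proposition~\ref{prop:gauss} now gives
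\begin{equation}\label{eq:equal}
\Psi(\eta^{\mathrm L}+\eta^{\mathrm R})-\Psi(\eta^{\mathrm L}-\eta^{\mathrm R})=O(e^{-c\theta^2}).
\end{equation}
We show that the left side is at least $\theta^{-C}$ in absolute value.

Each $\Phi_j$ is even and at least $1$, and $\log\Phi_j$ is Lipschitz with constant $\kappa_j\varepsilon$. For $h=\eta_j$ and fixed $x$, the exponential in its definition has mean at most $1$, because $|\eta_j|<\theta n_j$. The net argument of \eqref{eq:net} then gives $\Phi_j(\eta_j)\le\theta^C$.

The maximum in $\Phi_j$ is a nonnegative convex function of $h$, and its derivative is the maximizer $x^*$. Hence $\Phi_j''\ge\kappa_j^2\E(x^*)^2$ in the sense of distributions. Let $|h|\le C\theta$, and rescale space by $\theta^2$ and height by $\theta$. The centered process converges to a Brownian motion, and the drift stays bounded. So $|x^*|\ge\theta^{-2}$ with probability at least $c$, and $\Phi_j''\ge c\theta^{-2}$. Since $\Phi_j$ is even, the function $\Phi_j^-(x,y)=\frac12(\Phi_j(x+y)-\Phi_j(x-y))$ satisfies
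\begin{equation}\label{eq:odd}
\frac{\Phi_j^-(x,y)}{xy}\ge c\theta^{-2},\qquad0<|x|,|y|\le C\theta.
\end{equation}

Let $j_1\le j_2$ be the two indices in the statement. Choose $\delta>0$ so that $|\eta^{\mathrm L}_{j_1}|\ge2\delta$ and $|\eta^{\mathrm R}_{j_2}|\ge2\delta$ for large $\theta$. Then take $\varepsilon$ small compared with $\delta$. Both integrands in \eqref{eq:equal} are at most $\theta^C\exp(C\varepsilon\theta\sum_j|\xi_j|)$, and each $\xi_j$ has variance of order $1/\theta$. So restricting to $\max_j|\xi_j|\le\delta$ costs at most $e^{-c\theta}$.

In the second integral, change the sign of $\xi_j$ for all $j>j_2$. Put
\[
b_{j_1}=\xi_{j_1}+\eta^{\mathrm L}_{j_1},\qquad b_j=\xi_j\quad(j_1<j\le j_2),\qquad b_{j_2+1}=\xi_{j_2+1}+\eta^{\mathrm R}_{j_2}.
\]
The factors with $j<j_1$ or $j>j_2$ are now the same in the two integrands, and they are at least $1$. The other factors are $\Phi_j(b_j+b_{j+1})$, except that $b_{j_2+1}$ has the opposite sign in the second integrand. Average over the signs of $\xi_j$ for $j_1<j\le j_2$. The difference of the integrands becomes the common factors times
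\[
2\prod_{j=j_1}^{j_2}\Phi_j^-(b_j,b_{j+1}).
\]
By \eqref{eq:odd}, this product has the constant sign of $\eta^{\mathrm L}_{j_1}\eta^{\mathrm R}_{j_2}$, and its absolute value is at least $\theta^{-C}\prod_{j_1<j\le j_2}\xi_j^2$. Its integral is therefore at least $\theta^{-C}$ in absolute value, with a larger $C$. This contradicts \eqref{eq:equal}.\qed

\end{document}
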